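# The Knowledge Gradient Is Asymptotically Bayes-Optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** A decision-maker with a normal prior allocates $n$ noisy observations across finitely many sources and then picks one of finitely many alternatives. The knowledge gradient rule chooses each observation as though it were the last. Whether this rule is close to optimal with three or more alternatives has been an open question. We show that, for any number of alternatives and any prior correlation among them, the ratio of its expected regret to that of the optimal dynamic strategy tends to one. Both regrets equal $\Gamma/n$ to first order, for an explicit constant $\Gamma$. If an alternative is chosen in every period, the total loss from myopia over an infinite horizon is finite.

**JEL codes:** C11, C44, D83

## 1 Introduction

In the Bayesian ranking and selection problem, a decision-maker (DM) faces several alternatives of unknown value. She takes noisy measurements one at a time and, when her budget runs out, selects the alternative that looks best. The optimal strategy solves a dynamic program that is intractable outside of special cases.

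A standard substitute is the *knowledge gradient* (KG) of Gupta and Miescke (1996) and Frazier, Powell and Dayanik (2008, 2009). It takes the measurement with the largest one-step value of information. KG is consistent, is optimal for two independent alternatives, and performs well in simulations. Frazier (2018) lists as an open problem the absence of bounds that explain why such one-step rules come so close to the multi-step optimum. For three or more alternatives, we know of no earlier result that places the regret of KG within even a constant factor of the optimal regret.

We settle this question for finitely many alternatives and normal beliefs. Theorem 1 shows that every strategy has Bayes regret at least $(1-o(1))\Gamma/n$ after $n$ observations. Theorem 2 shows that KG attains this bound, including the constant, with a polynomially small relative error. KG does not use the horizon, so one rule is first-order optimal at all long horizons at once. The prior covariance matrix of the alternatives is arbitrary and may be singular.

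The proof builds on an idea of Liang, Mu and Syrgkanis (2017), henceforth LMS. They study a DM who cares about a *one-dimensional* state. They show that accumulated data de-correlate her sources, so that myopic acquisition becomes optimal, and that strategies can be ranked by posterior variances alone. They note that this argument does not reach a choice among more than two alternatives, where the relevant uncertainty is multi-dimensional.

We show that KG reduces the dimension by itself. Bayes regret comes almost entirely from states in which two alternatives are nearly tied for first place. In those states KG quickly rules out the other alternatives. De-correlation then implies that a heavily sampled source has almost no effect on them. From that point on, KG is the myopic rule for a single unknown, the difference between the two contenders, and it learns this difference at the fastest possible speed.

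This conclusion may be surprising, since KG is known to be *suboptimal* in terms of error exponents at a fixed state (Ryzhov 2016; Yang, Gao and Ho 2023). Section 4.2 reconciles the two facts. Section 6 discusses other related work, and the proofs are in the Appendix.

## 2 Preliminaries

### 2.1 Model

The state is $\theta\sim\mathcal N(\mu_0,\Sigma_0)$ in $\mathbb R^p$, with $\Sigma_0$ positive definite. There are $K$ sources. An observation of source $k$ is $z_k'\theta$ plus independent $\mathcal N(0,\sigma_k^2)$ noise, where $\sigma_k>0$ and the vectors $z_k$ span $\mathbb R^p$. The DM observes one source in each period. Her choice may be randomized and may depend on the history and on the horizon. After $t$ observations her information is $\mathcal F_t$ and her posterior is $\mathcal N(\mu_t,\Sigma_t)$.

There are finitely many actions, with payoffs $u_a(\theta)=\alpha_a+w_a'\theta$. Let $h(\theta)=\max_a u_a(\theta)$. After $n$ observations the DM takes an action with the highest posterior mean, so her *regret* is
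$$R_n=\mathbb E\,h(\theta)-\mathbb E\,h(\mu_n).$$
Let $R_n^*$ be the infimum of $R_n$ over all strategies.

We merge identical actions and discard those that are never uniquely optimal. This does not change $h$. It also preserves the span of the differences $w_a-w_b$, because every extreme point of the convex hull of the $w_a$ survives. We assume that $M\ge2$ actions remain.

**Assumption 1.** *At least one of the following holds.*

*(a) The vectors $z_1,\dots,z_K$ are linearly independent.*

*(b) Every difference $z_j-z_k$ lies in the span of the differences $w_a-w_b$.*

### 2.2 Interpretations

*Ranking and selection.* The values of the alternatives are jointly normal, and each source measures one of them. Write the vector of values as a constant plus $B\theta$, where $B$ has full column rank. Then $z_a=w_a$ is row $a$ of $B$, so (b) holds. This covers every prior covariance matrix, including the singular ones that arise from linear regression models.

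*Choice among multi-attribute goods.* Each source reports on one attribute, and each good is worth a known linear combination of the attributes. Then (a) holds, however the attributes are correlated.

## 3 (Asymptotic) Optimality of the Knowledge Gradient

### 3.1 The Myopic Rule

**Definition 1.** *The knowledge gradient of source $k$ at time $t$ is*
$$\mathrm{KG}_t(k)=\mathbb E\big[h(\mu_{t+1})\mid \mathcal F_t,\ \text{source } k\text{ is observed next}\big]-h(\mu_t).$$
*The KG rule observes a source that maximizes $\mathrm{KG}_t$, with ties broken arbitrarily. Its regret is $R_n^{KG}$.*

### 3.2 Main Results

For a pair of actions $e=\{a,b\}$, listed in a fixed order, let $y_e=w_a-w_b$ and $G_e=u_a(\theta)-u_b(\theta)$. Two numbers describe the pair. The first is the Elfving norm
$$\|y_e\|=\min\Big\{\sum_k\sigma_k|\gamma_k| : \sum_k\gamma_kz_k=y_e\Big\},$$
which measures how hard it is to learn $G_e$. The second is the prior density of a tie for first place,
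$$\pi_e=(\text{density of }G_e\text{ at }0)\cdot\mathbb P\big(u_a(\theta)=h(\theta)\mid G_e=0\big).$$
Define
$$\Gamma=\frac12\sum_e\pi_e\|y_e\|^2 ,$$
where the sum is over unordered pairs. We have $\Gamma>0$, because the regions in which different actions are optimal are polyhedra, and some two of them share a facet.

Below, $C$ depends on the environment but not on $n\ge2$.

**Theorem 1 (Lower Bound for All Strategies).** *In every environment,*
$$R_n^*\ \ge\ \frac{\Gamma}{n}-C\,n^{-4/3}\log n .$$

**Theorem 2 (Asymptotic Optimality of KG).** *Under Assumption 1,*
$$R_n^{KG}\ \le\ \frac{\Gamma}{n}+C\,n^{-8/7}\log^4 n .$$
*Consequently $nR_n^*\to\Gamma$ and $R_n^{KG}/R_n^*=1+O(n^{-1/7}\log^4n)$.*

*Example (Symmetric Alternatives).* Suppose the values $\theta_1,\dots,\theta_M$ are independent standard normals, each measured with noise variance $\sigma^2$. Then $\|y_e\|=2\sigma$ and $\pi_e=\int\varphi^2\Phi^{M-2}$, where $\varphi$ and $\Phi$ are the standard normal density and distribution function. Integration by parts gives $\Gamma=\sigma^2\,\mathbb E\max_a\theta_a$. Dividing the budget equally gives a regret that is asymptotically $M/2$ times as large.

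## 4 Discussion

### 4.1 Intuition for Theorems 1–2

Suppose first that there are two actions. If the posterior variance of $G_e$ is brought down to a small number $v$, regret is about $\pi_ev/2$. No strategy can make $v$ much smaller than $\|y_e\|^2/n$. Summing over pairs suggests the constant $\Gamma$. To make this a lower bound, we give the DM a free signal that reveals which pair matters but is much less precise than $n$ observations.

KG receives no such signal. It compares sources mainly through the ratio of an estimated payoff gap to the amount by which one observation can move that gap, and it favors small ratios. Suppose the top two actions differ by about $n^{-1/2}$. One observation moves their gap by about $1/n$, so their ratio is of order $\sqrt n$. By de-correlation, a source that has been observed $N$ times moves *any* gap by $O(1/N)$. An action that trails by a constant therefore attracts only about $\sqrt n$ observations, and nearly the whole budget goes to the top two.

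The main danger is that KG becomes absorbed in the wrong contest. Two inferior actions may look tied, which makes their ratio small, while the best action is underestimated and ignored. A martingale argument (Lemma 5) shows that this cannot last. A gap that is being sampled cannot stay near zero for long, and so a time soon comes at which all ratios are large together. At that time the contenders have been correctly identified.

### 4.2 Bayes Regret vs. Error Exponents

For independent alternatives and a fixed state, Ryzhov (2016) shows that KG samples each inferior alternative in proportion to its noise standard deviation divided by its gap. These proportions generally do not maximize the exponential rate at which errors vanish.

That criterion concerns states with fixed positive gaps. Under a normal prior, such states contribute almost nothing to regret, which is dominated by gaps of order $n^{-1/2}$. As the top gap shrinks, Ryzhov's proportions concentrate on the top two alternatives in the ratio $\sigma_a:\sigma_b$, which is the efficient one. So the inefficiency of KG disappears at the states that determine its Bayes regret.

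### 4.3 How Important Is Assumption 1?

The assumption cannot be dropped, as an example of LMS shows. Let the sources be $\theta_1/2$, $\theta_1+\theta_2$ and $\theta_1-\theta_2$, each with unit noise. Let $\theta_1$ and $\theta_2$ be independent, with $\operatorname{Var}\theta_2>3$, and let two actions pay $\theta_1$ and $0$.

The first source reduces the variance of $\theta_1$ the most, and observing it preserves this ranking. So KG never switches, and the posterior variance is asymptotic to $4/n$. But $\|y_e\|=1$, and hence $R_n^{KG}\sim4\Gamma/n$. This is a learning trap in the sense of Liang and Mu (2020). Assumption 1 rules it out by ensuring that the DM becomes well informed about the sources that an efficient design would use.

## 5 Extensions

Suppose the DM acts in every period, does not observe her payoffs, and weights period $t$ by $\beta_t\in[0,1]$.

**Corollary 1 (Bounded Cost of Myopia).** *Under Assumption 1 there is a constant $C$ such that, for all weights and every strategy,*
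$$\sum_{t\ge1}\beta_tR_t^{KG}\le\sum_{t\ge1}\beta_tR_t+C.$$

*Proof.* Every strategy has $R_t\ge R_t^*$. By Theorems 1 and 2, the non-negative terms $R_t^{KG}-R_t^*$ are summable. ∎

Over $n$ equally weighted periods, the optimal total regret is therefore asymptotic to $\Gamma\log n$, and KG is within a constant of it. The corollary also covers a single decision at a geometric random date with continuation probability $\delta$. As $\delta\to1$, optimal regret is asymptotic to $\Gamma(1-\delta)\log\frac1{1-\delta}$, and KG loses only $O(1-\delta)$ more.

## 6 Related Literature

Frazier, Powell and Dayanik (2008, 2009) prove that KG is consistent and bound its suboptimality. Their bound does not compare the rates at which the two regrets vanish. Wang and Powell (2018) obtain an approximation guarantee when the value of information is submodular, which it need not be. Li and Gao (2022) give finite-time bounds at a fixed state for independent alternatives. For Gaussian process priors, Bect, Bachoc and Ginsbourger (2019) prove consistency and leave rates open, and Takeno (2026) studies regret guarantees for one-step lookahead.

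The closest result on optimal regret is due to Komiyama, Ariu, Kato and Qin (2024). They find the leading constant of Bayes simple regret for Bernoulli arms and attain it with a two-stage algorithm that uses the horizon. The observation that near-ties for first place determine the constant is theirs. Theorem 1 is a counterpart for correlated normal beliefs and general linear sources. The main contribution here is Theorem 2, which shows that the unmodified myopic rule attains the constant.

Liang, Mu and Syrgkanis (2022) characterize optimal attention for a one-dimensional state. They point to the difficulty of three or more alternatives, as do Chick and Frazier (2012) and Ke and Villas-Boas (2019).

Three of our tools are adapted from earlier work. Lemma 1 is a form of the de-correlation in LMS that allows redundant sources. Its proof is the standard determinant argument for weighted least squares (see Stewart 1989 and Ben-Tal and Teboulle 1990). Lemma 2 uses the duality of Elfving (1952). Lemma 3 is a two-action version of the dynamic Blackwell comparison of Greenshtein (1996) and LMS.

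## 7 Conclusion

With finitely many alternatives and normal beliefs, looking more than one step ahead has no first-order value at long horizons. The myopic rule finds the comparison that matters and then learns about it efficiently.

Our error bounds are not claimed to be tight, and their constants depend on the prior and on the number of alternatives. We have also taken the decision date to be exogenous. Whether KG remains first-order optimal when the DM pays for observations and chooses when to stop is left open.

## A Appendix

### A.1 Preliminary Results

Positive constants $c,C$ depend only on the environment and may change from line to line. We take $n$ large, since small $n$ can be absorbed into $C$. Let $\ell=\log n$, and call a quantity *negligible* if it is $O(e^{-c\ell^2})$.

Put $x_k=z_k/\sigma_k$, and let $N_k(t)$ count the observations of source $k$. Then
$$\Sigma_t^{-1}=\Sigma_0^{-1}+\sum_kN_k(t)\,x_kx_k'.$$
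Let $D_e(t)$ and $v_e(t)$ be the posterior mean and variance of $G_e$. Define
$$s_{e,k}=\frac{|y_e'\Sigma_tx_k|}{\sqrt{1+x_k'\Sigma_tx_k}},\qquad s_e=\max_ks_{e,k}.$$
Observing source $k$ adds an $\mathcal N(0,s_{e,k}^2)$ increment to $D_e$ and lowers $v_e$ by $s_{e,k}^2$.

The *leader* $a_t$ maximizes $u_a(\mu_t)$, with ties broken in a fixed order. Let $\Delta_b(t)=h(\mu_t)-u_b(\mu_t)$ be the estimated shortfall of action $b$, and let $r_b=h(\theta)-u_b(\theta)$ be its true shortfall. We omit $t$ when it is clear.

For $s,\Delta\ge0$ and standard normal $Z$, let $g(s,\Delta)=\mathbb E(sZ-\Delta)^+$. This function increases in $s$ and decreases in $\Delta$. For $s>0$ and $\lambda\in[0,1]$,
$$s\,\varphi(\Delta/s+2)\le g(s,\Delta)\le s\,\varphi(\Delta/s),\qquad g(\lambda s,\Delta)\le\lambda\, g(s,\Delta).\tag{1}$$
The first inequality comes from the event $Z\in[\Delta/s+1,\Delta/s+2]$.

With $a=a_t$, the knowledge gradient is the expectation of $\max_b\,(u_b-u_a)^+$ evaluated at $\mu_{t+1}$. Hence
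$$\max_{b\ne a}g(s_{ab,k},\Delta_b)\ \le\ \mathrm{KG}_t(k)\ \le\ \sum_{b\neq a}g(s_{ab,k},\Delta_b).\tag{2}$$

#### A.1.1 De-correlation

**Lemma 1.** *For all counts, all pairs $e$ and all sources $k$,*
$$s_{e,k}\le C\,x_k'\Sigma_tx_k\le \frac{C}{N_k+1}.$$

*Proof.* Write $\Sigma_t^{-1}=\sum_i\omega_i\xi_i\xi_i'$. The fixed vectors $\xi_i$ are the $x_k$, with weights $N_k$, together with $p$ vectors of weight one that factor $\Sigma_0^{-1}$. Apply the Cauchy–Binet formula to $\det(\Sigma_t^{-1}+xx')-\det\Sigma_t^{-1}$ and polarize. This gives
$$\det(\Sigma_t^{-1})\;y'\Sigma_tx=\sum_{|I|=p-1}\Big(\prod_{i\in I}\omega_i\Big)\det(\xi_I,y)\det(\xi_I,x).$$
For $y=y_e$ and $x=x_k$, the determinants on the right take finitely many values, none of which depends on the counts. So $|\det(\xi_I,y)\det(\xi_I,x)|\le C\det(\xi_I,x)^2$ for every $I$. It follows that $|y_e'\Sigma_tx_k|\le Cx_k'\Sigma_tx_k$. The second inequality holds because $\Sigma_t^{-1}\succeq(c+N_k)x_kx_k'$. ∎

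#### A.1.2 The Speed of Learning

For each pair, fix a representation $y_e=\sum_k\beta_kx_k$ with $\sum_k|\beta_k|=\|y_e\|$. Let $\rho_e(t)=\max\{x_k'\Sigma_tx_k:\beta_k\ne0\}$.

**Lemma 2.** *For all counts:*

*(i) $v_e(t)\ge\|y_e\|^2/(t+C)$.*

*(ii) $s_e\ge v_e\big/\big(\|y_e\|\sqrt{1+\rho_e}\big)$, and in particular $s_e\ge cv_e$.*

*(iii) Under Assumption 1, $\rho_e(t)\le C\big(\max_{e'}v_{e'}(t)+1/(t+1)\big)$.*

*Proof.* (i) By linear programming duality, some $\zeta$ satisfies $y_e'\zeta=\|y_e\|$ and $|x_k'\zeta|\le1$ for all $k$. By Cauchy–Schwarz,
$$v_e(t)\ge\frac{(y_e'\zeta)^2}{\zeta'\Sigma_t^{-1}\zeta}\ge\frac{\|y_e\|^2}{t+\zeta'\Sigma_0^{-1}\zeta}.\tag{3}$$

(ii) We have $v_e=\sum_k\beta_k\,x_k'\Sigma_ty_e\le\|y_e\|\,s_e\sqrt{1+\rho_e}$, and $\rho_e\le C$.

(iii) Under (a), fix $k$ with $\beta_k\neq0$ and choose $\zeta$ with $x_j'\zeta=\mathbf 1\{j=k\}$ for all $j$. The first inequality in (3) gives $v_e\ge\beta_k^2/(N_k+C)$. Lemma 1 then gives $x_k'\Sigma_tx_k\le Cv_e$.

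Under (b), the most observed source $j$ has $N_j\ge t/K$, so $z_j'\Sigma_tz_j\le C/(t+1)$. Every $z_k$ is $z_j$ plus a fixed linear combination of the $y_{e'}$. The claim follows from the triangle inequality for posterior standard deviations. ∎

### A.2 Dynamic Blackwell Comparison

Let $\varphi_v$ be the $\mathcal N(0,v)$ density, and let $A(d,v)=\mathbb E|d+\sqrt vZ|$. Then $\partial_vA(d,v)=\varphi_v(d)$. If the DM must choose within the pair $e$ at time $n$, her posterior expected loss relative to the better of the two is
$$Q_e=\tfrac12\big[A(D_e(n),v_e(n))-|D_e(n)|\big].$$

**Lemma 3.** *Fix any strategy, a time $t\le n$, and a constant $v^\circ\ge0$ with $v^\circ\le v_e(t)$. Put*
$$I=\frac12\int_{v_e(t)-v^\circ}^{v_e(t)}\varphi_v(D_e(t))\,dv.$$

*(i) If $v_e(n)\ge v^\circ$ almost surely, then $\mathbb E[Q_e\mid\mathcal F_t]\ge I$.*

*(ii) In general, $\mathbb E[Q_e\mid\mathcal F_t]\le I+C\,\mathbb P(v_e(n)>v^\circ\mid\mathcal F_t)$.*

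*Proof.* Let $Y=A(D_e,(v_e-v^\circ)^+)$. After an observation whose increment has variance $s^2$, the conditional expectation of $Y$ is
$$A\big(D_e,\ s^2+(v_e-s^2-v^\circ)^+\big).$$
So $Y$ is a submartingale, and it is a martingale if $v_e(n)\ge v^\circ$ almost surely. Taking $v^\circ=0$ shows that $A(D_e,v_e)$ is a martingale. At time $n$,
$$|D_e|\le Y\le|D_e|+C\,\mathbf 1\{v_e>v^\circ\}.$$
Both claims follow, since $I=\frac12[A(D_e,v_e)-Y]$ at time $t$. ∎

### A.3 Proof of Theorem 1 (Lower Bound for All Strategies)

#### A.3.1 The Density of Ties

For $e=\{a,b\}$ and $\eta\ge0$, let $\pi_e(x,\eta)$ be the density of $G_e$ at $x$, multiplied by the conditional probability, given $G_e=x$, that every other action pays at most $\max(u_a,u_b)-\eta$. Thus $\pi_e(0,0)=\pi_e$.

**Lemma 4.** *We have $|\pi_e(x,\eta)-\pi_e|\le C(|x|+\eta)$. For distinct actions $a,b,o$ and $0<\varepsilon\le\eta$,*
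$$\mathbb P(|G_{ab}|\le\varepsilon,\ |G_{ao}|\le\eta)\le C\varepsilon\eta .$$

*Proof.* Write $\theta=\theta^\perp+G_e\,\Sigma_0y_e/(y_e'\Sigma_0y_e)$. Then $\theta^\perp$ is independent of $G_e$ and is a non-degenerate normal vector on the hyperplane $u_a=u_b$.

For a third action $o$, the variable $U_o=(u_o-u_a)(\theta^\perp)$ is either a non-degenerate normal or a constant. It is not the constant zero. Otherwise $u_o-u_a$ would be a multiple of $u_a-u_b$, so one of the three payoffs would be a convex combination of the other two, and that action would have been discarded. In either case, $\mathbb P(|U_o|\le\eta)\le C\eta$ for all $\eta>0$.

Given $G_e=x$, both $u_o-u_a$ and $u_o-\max(u_a,u_b)$ equal $U_o+O(|x|)$. The density of $G_e$ is bounded and Lipschitz, and the two claims follow. ∎

#### A.3.2 Completing the Proof of Theorem 1

Let $m=n^{2/3}$ and $\eta=\ell/\sqrt m$. Before time $0$, give the DM the free signal $S=\theta+\mathcal N(0,\Sigma_0/(m-1))$. This can only lower her optimal regret. Her belief becomes $\mathcal N(\mu^S,\Sigma_0/m)$, where $\mu^S\sim\mathcal N(\mu_0,(1-1/m)\Sigma_0)$. By (3), applied to the new prior, every strategy has
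$$v_e(n)\ge\underline v_e:=\|y_e\|^2/(n+Cm).$$
The initial variance $v_e^S=y_e'\Sigma_0y_e/m$ exceeds $\underline v_e$ for large $n$.

For $e=\{a,b\}$, let $D_e^S=(u_a-u_b)(\mu^S)$. Let $J_e$ be the event that $|D^S_e|\le\eta/2$ and that, at $\mu^S$, every other action trails the better of $a$ and $b$ by at least $\eta$. These events are disjoint.

Suppose $J_e$ occurs and, say, $a$ leads at $\mu^S$. We have
$$h(\mu_n)\le\max(u_a,u_b)(\mu_n)+\sum_{o\notin e}(u_o-u_a)^+(\mu_n).$$
By Jensen's inequality, each term in the sum has conditional expectation at most $g(C/\sqrt m,\eta)$, which is negligible. Also $h(\theta)\ge\max(u_a,u_b)(\theta)$. So, up to a negligible term, regret given $S$ is at least $\mathbb E[Q_e\mid S]$. By Lemma 3(i), this is at least
$$\frac12\int_{v_e^S-\underline v_e}^{v_e^S}\varphi_v(D_e^S)\,dv.$$

The vector $\mu^S$ has the law of $\mu_0+(1-1/m)^{1/2}(\theta-\mu_0)$. This map multiplies each payoff difference by $(1-1/m)^{1/2}$ and adds a constant of size $O(1/m)$. By Lemma 4, the density of $D_e^S$ on the event $J_e$ is therefore at least $(\pi_e-C\eta)^+$ throughout $[-\eta/2,\eta/2]$. For $v\le v_e^S$, the density $\varphi_v$ has negligible mass outside this interval.

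Conditional regret is non-negative outside the events $J_e$. Integrating over $S$ gives, up to a negligible term,
$$R_n^*\ge\frac12\sum_e\underline v_e(\pi_e-C\eta)^+\ge\frac\Gamma n-C\ell\, n^{-4/3}.\qquad\blacksquare$$

### A.4 Preparation for the Proof of Theorem 2

From now on the DM follows KG. Set
$$L=n^{3/7},\qquad T=\lceil L^2\ell^4\rceil,\qquad\varepsilon=\ell^2/L,\qquad\eta=n^{-2/7}.$$
These parameters belong to the analysis and not to the rule. Note that $T=o(n)$ and $\varepsilon=o(\eta)$.

#### A.4.1 Ties Do Not Persist

Call a time $t$ *settled* if $\Delta_b(t)\ge L\,v_{a_tb}(t)$ for every $b\ne a_t$.

**Lemma 5.** *Except with negligible probability, some time $t<T$ is settled.*

*Proof.* **Step 1: each unsettled time moves a gap that is near zero.** Let $t<T$ be unsettled, with leader $a$ and chosen source $k$. Some $b$ has $\Delta_b<Lv_{ab}$. Since $k$ maximizes the knowledge gradient, (1), (2) and Lemma 2 give
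$$\mathrm{KG}_t(k)\ge g(cv_{ab},Lv_{ab})\ge e^{-CL^2}.$$
By the upper bound in (2), some pair $e$ containing $a$ satisfies
$$g(s_{e,k},|D_e|)\ge\mathrm{KG}_t(k)/M .$$

This has two consequences. First, since $s_{e,k}\le C$, the upper bound in (1) gives $|D_e|\le CLs_{e,k}$. Second, $\mathrm{KG}_t(k)\ge g(s_e,|D_e|)>0$, so the last inequality in (1) gives $s_{e,k}\ge s_e/M\ge cv_e$.

Hence there are constants $C_1,C_2$ and an integer power of two $q$ such that
$$q\le s_{e,k}<2q,\qquad|D_e|\le C_1Lq,\qquad v_e\le C_2q.\tag{4}$$
By Lemma 2(i), $q\ge c/T$. Call any time at which (4) holds an *$(e,q)$-time*.

**Step 2: counting these times.** Fix $e$, $q$ and $t_0<T$. Let $B=C_1Lq+2q$. Let $F$ be the even convex function with $F(0)=0$ and $F''=\mathbf 1_{[-B,B]}$. It is $B$-Lipschitz, and $F(D_e)$ is a submartingale. At an $(e,q)$-time,
$$F(D_e+x)\ge F(D_e)+F'(D_e)\,x+\tfrac12x^2\,\mathbf 1\{|x|\le2q\}.$$
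So the conditional expected increment of $F(D_e)$ at such a time is at least $\frac12q^2\,\mathbb E[Z^2;|Z|\le1]$.

Let $t_1$ be the first time $t\ge t_0$ with $v_e(t)\le C_2q$, capped at $T$. Every $(e,q)$-time in $[t_0,T)$ lies in $[t_1,T)$. Given $\mathcal F_{t_1}$, the increment $D_e(T)-D_e(t_1)$ has second moment at most $C_2q$. Therefore
$$\mathbb E\big[F(D_e(T))-F(D_e(t_1))\mid\mathcal F_{t_0}\big]\le B\sqrt{C_2q}.$$
The conditional expected number of $(e,q)$-times in $[t_0,T)$ is thus at most $CB\sqrt q/q^2\le CL/\sqrt q$.

Now sum over pairs and over powers of two $q\ge c/T$. Given $\mathcal F_{t_0}$, the expected number of unsettled times in $[t_0,T)$ is at most $C_3L\sqrt T$, for a constant $C_3$.

**Step 3: repetition.** Cut $[0,T)$ into blocks of length $\lceil2C_3L\sqrt T\rceil$. There are at least $c\ell^2$ complete blocks. By Markov's inequality, each is entirely unsettled with probability at most $1/2$, conditional on the history at its start. ∎

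#### A.4.2 Identifying the Contenders

Let $\mathcal G$ be the event that some time $t<T$ is settled and that
$$|G_e-D_e(t)|\le\ell\sqrt{v_e(t)}\quad\text{for all pairs }e\text{ and all }t\le n.\tag{5}$$
Given $\mathcal F_t$, the error in (5) is $\mathcal N(0,v_e(t))$. By a union bound and Lemma 5, $\mathbb P(\mathcal G^c)$ is negligible.

**Lemma 6.** *There is a constant $C_4$ such that on $\mathcal G$, for all actions $a\neq b$ and all $t\in[T,n]$,*
$$r_b\le\tfrac32\Delta_b(t)+3\varepsilon,\qquad v_{ab}(t)\le \frac{C(r_a+r_b+\varepsilon)}{L},\qquad\Delta_b(t)\le C_4(r_b+\varepsilon).$$
*In particular, $r_{a_t}\le3\varepsilon$.*

*Proof.* Let $\tau<T$ be settled, with leader $a^\circ$. Fix $b\ne a^\circ$. Write $G=u_{a^\circ}(\theta)-u_b(\theta)$, let $D(t)$ be its posterior mean, and let $\Delta=D(\tau)\ge0$. For $t\ge\tau$ the posterior variance of $G$ is at most $\Delta/L$. So (5) gives
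$$|G-D(t)|\le\sqrt{\varepsilon\Delta}\le\Delta/4+\varepsilon\qquad(\tau\le t\le n).$$
Taking $t=\tau$ yields $G\ge-\varepsilon$ and $\Delta\le\frac43(G+\varepsilon)$. Since $b$ was arbitrary, $r_{a^\circ}\le\varepsilon$, and so $r_b-\varepsilon\le G\le r_b$. Then
$$\Delta_b(t)\ge D(t)\ge G-\tfrac13(G+\varepsilon)-\varepsilon\ge\tfrac23r_b-2\varepsilon .$$
This is the first claim, which also holds for $b=a^\circ$ because $r_{a^\circ}\le\varepsilon$.

Next, $v_{a^\circ b}(t)\le\frac43(r_b+\varepsilon)/L$. The triangle inequality for standard deviations gives the second claim.

Finally, apply (5) and the second claim to the pair $\{a_t,b\}$, using $r_{a_t}\le3\varepsilon$. This gives $\Delta_b(t)\le r_b+\sqrt{C\varepsilon(r_b+\varepsilon)}$, which implies the third claim. ∎

### A.5 Proof of Theorem 2 (Asymptotic Optimality of KG)

#### A.5.1 Outline of the Proof

For $e=\{a,b\}$, define the $\mathcal F_T$-measurable event
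$$H_e=\big\{\Delta_a(T)\le4C_4\varepsilon,\ \ \Delta_b(T)\le4C_4\varepsilon,\ \ \Delta_o(T)\ge\eta\text{ for all }o\notin e\big\}.$$
We first show that on $H_e$ the DM learns $G_e$ at nearly the maximal speed. We then show that almost all regret arises on these events, and evaluate it with Lemma 3.

#### A.5.2 Reduction to One Dimension

**Lemma 7.** *On $H_e\cap\mathcal G$,*
$$v_e(n)\le\bar v_e:=\frac{\|y_e\|^2}{n}\big(1+C\ell^4n^{-1/7}\big).$$

*Proof.* By Lemma 6 at time $T$, we have $r_a,r_b\le C\varepsilon$ and $r_o\ge c\eta$ for $o\notin e$. By Lemma 6 at any $t\in[T,n]$, it follows that $\Delta_o(t)\ge c\eta$ for $o\notin e$, that the leader belongs to $e$, and that $|D_e(t)|\le C\varepsilon$.

Inequality (5) at time $0$ bounds every true shortfall by $C\ell$. So Lemma 6 and Lemma 2(iii) give $\rho_e(t)\le C\ell/L$ for $t\in[T,n]$.

Let $k$ be the source chosen at a time $t\in[T,n)$. By (1), (2) and Lemma 2,
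$$\mathrm{KG}_t(k)\ge g(s_e,|D_e|)\ge g(c/n,C\varepsilon)\ge e^{-C(n\varepsilon)^2}.\tag{6}$$
By (2) and the de-correlation bound of Lemma 1,
$$\mathrm{KG}_t(k)\le g(s_{e,k},|D_e|)+M\,g\Big(\frac{C}{N_k+1},\,c\eta\Big).\tag{7}$$
Let $\bar N=C_5n\varepsilon/\eta$. If $N_k\ge\bar N$, the last term of (7) is at most $Ce^{-cC_5^2(n\varepsilon)^2}$. Since $n\varepsilon\ge n^{4/7}$, we can fix $C_5$ so large that, by (6), this term is at most $\mathrm{KG}_t(k)/n$. Then
$$g(s_{e,k},|D_e|)\ge(1-1/n)\,g(s_e,|D_e|),$$
and (1) gives $s_{e,k}\ge(1-1/n)s_e$. By Lemma 2(ii),
$$\frac1{v_e(t+1)}-\frac1{v_e(t)}\ \ge\ \frac{s_{e,k}^2}{v_e(t)^2}\ \ge\ \frac{1-C\ell/L}{\|y_e\|^2}.$$

There are at most $K\lceil\bar N\rceil$ times at which the chosen source has $N_k<\bar N$, and $1/v_e$ never decreases. Therefore
$$\frac1{v_e(n)}\ge\big(n-T-K\lceil\bar N\rceil\big)\frac{1-C\ell/L}{\|y_e\|^2}.$$
Both $T$ and $\bar N$ are $O(\ell^4n^{6/7})$, which proves the lemma. ∎

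#### A.5.3 Completing the Proof of Theorem 2

We have $R_n^{KG}=\mathbb E\,r_{a_n}$. By Cauchy–Schwarz, the contribution of $\mathcal G^c$ is negligible.

Suppose that $\mathcal G$ occurs and $r_{a_n}>0$. Let $a$ be a truly optimal action, let $b=a_n$, and let $e=\{a,b\}$. By Lemma 6, $r_b\le3\varepsilon$, and both $\Delta_a(T)$ and $\Delta_b(T)$ are at most $4C_4\varepsilon$. There are two cases.

*Case 1: $H_e$ fails.* Some third action has $\Delta_o(T)<\eta$, and hence $r_o\le2\eta$. So $|G_{ab}|\le3\varepsilon$ and $|G_{ao}|\le2\eta$. By Lemma 4, such a triple exists with probability at most $C\varepsilon\eta$. This case contributes at most $C\varepsilon^2\eta=C\ell^4n^{-8/7}$ to regret.

*Case 2: $H_e$ holds.* Then $r_{a_n}$ equals the realized loss from choosing within $e$ by posterior mean. That loss is non-negative and has conditional expectation $Q_e$ given $\mathcal F_n$.

Combining the cases,
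$$R_n^{KG}\le\sum_e\mathbb E[\mathbf 1_{H_e}Q_e]+C\ell^4n^{-8/7}.\tag{8}$$

Fix $e$, and write $D=D_e(T)$ and $V=v_e(T)$. By Lemma 2(i), $\bar v_e/V\le CT/n$. For $v\in[V-\bar v_e,V]$ we thus have
$$\varphi_v(D)\le\sqrt{V/v}\;\varphi_V(D)\le(1+CT/n)\,\varphi_V(D).$$
Apply Lemma 3(ii) with $t=T$ and $v^\circ=\bar v_e$. By Lemma 7, $\mathbb P(H_e\cap\{v_e(n)>\bar v_e\})$ is negligible. So, up to a negligible term,
$$\mathbb E[\mathbf 1_{H_e}Q_e]\le\frac{\bar v_e}{2}\,(1+CT/n)\;\mathbb E[\mathbf 1_{H_e}\varphi_V(D)].\tag{9}$$

It remains to bound the last expectation. For every $x$,
$$\tfrac12\big[\varphi_V(D+x)+\varphi_V(D-x)\big]\ge\varphi_V(D)\,e^{-x^2/2V}.$$
Averaging over $|x|\le1/n$ and using $V\ge c/n$ gives
$$\varphi_V(D)\le(1+C/n)\,\frac n2\,\mathbb P\big(|G_e|\le1/n\mid\mathcal F_T\big).$$
On $H_e\cap\mathcal G$, every action outside $e$ has a positive true shortfall, so one of the two actions in $e$ is truly optimal. By Lemma 4,
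$$\mathbb E[\mathbf 1_{H_e}\varphi_V(D)]\le(1+C/n)\,\frac n2\left[\int_{-1/n}^{1/n}\pi_e(x,0)\,dx+\mathbb P(\mathcal G^c)\right]\le\pi_e+\frac Cn .$$
Substituting into (9) and then (8) yields
$$R_n^{KG}\le\frac1{2n}\sum_e\pi_e\|y_e\|^2+C\ell^4n^{-8/7}.$$
The remaining claims follow from Theorem 1 and $R_n^*\le R_n^{KG}$. ∎

## References

Bect, J., F. Bachoc and D. Ginsbourger (2019). A supermartingale approach to Gaussian process based sequential design of experiments. *Bernoulli* 25.

Ben-Tal, A. and M. Teboulle (1990). A geometric property of the least squares solution of linear equations. *Linear Algebra and its Applications* 139.

Chick, S. and P. Frazier (2012). Sequential sampling with economics of selection procedures. *Management Science* 58.

Elfving, G. (1952). Optimum allocation in linear regression theory. *Annals of Mathematical Statistics* 23.

Frazier, P. (2018). A tutorial on Bayesian optimization. arXiv:1807.02811.

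Frazier, P., W. Powell and S. Dayanik (2008). A knowledge-gradient policy for sequential information collection. *SIAM Journal on Control and Optimization* 47.

Frazier, P., W. Powell and S. Dayanik (2009). The knowledge-gradient policy for correlated normal beliefs. *INFORMS Journal on Computing* 21.

Greenshtein, E. (1996). Comparison of sequential experiments. *Annals of Statistics* 24.

Gupta, S. and K. Miescke (1996). Bayesian look ahead one-stage sampling allocations for selection of the best population. *Journal of Statistical Planning and Inference* 54.

Ke, T. and J. M. Villas-Boas (2019). Optimal learning before choice. *Journal of Economic Theory* 180.

Komiyama, J., K. Ariu, M. Kato and C. Qin (2024). Rate-optimal Bayesian simple regret in best arm identification. *Mathematics of Operations Research* 49.

Li, Y. and S. Gao (2022). On the finite-time performance of the knowledge gradient algorithm. arXiv:2206.06847.

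Liang, A. and X. Mu (2020). Complementary information and learning traps. *Quarterly Journal of Economics* 135.

Liang, A., X. Mu and V. Syrgkanis (2017). Optimal and myopic information acquisition. arXiv:1703.06367.

Liang, A., X. Mu and V. Syrgkanis (2022). Dynamically aggregating diverse information. *Econometrica* 90.

Ryzhov, I. (2016). On the convergence rates of expected improvement methods. *Operations Research* 64.

Stewart, G. W. (1989). On scaled projections and pseudoinverses. *Linear Algebra and its Applications* 112.

Takeno, S. (2026). Towards regret guarantees for one-step lookahead Bayesian optimization. arXiv:2606.00956.

Wang, Y. and W. Powell (2018). Finite-time analysis for the knowledge-gradient policy. *SIAM Journal on Control and Optimization* 56.

Yang, L., S. Gao and C. P. Ho (2023). Improving the knowledge gradient algorithm. arXiv:2310.17901.
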